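\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem}
\usepackage[english]{babel}

{\theorembodyfont{\rm}
  \newtheorem{defi}{Definition}[section]
  \newtheorem{exa}[defi]{Example}
}
  \newtheorem{thm}[defi]{Theorem}
  \newtheorem{lem}[defi]{Lemma}

\newcommand{\para}{\par\medskip
\refstepcounter{defi}\textbf{\thedefi}\, }
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}
    {\begin{trivlist} \item {\sl Proof:}}
    {{}\hfill $\square$ \end{trivlist}}

\begin{document}
\title{On small maximal partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A partial $k$-spread of a $v$-dimensional vector space over $\F_q$ is
a set of pairwise disjoint $k$-dimensional subspaces. The least size
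of a maximal partial $k$-spread is known for $v\geq 3k-1$. We show
that for $2k\leq v\leq 3k-4$ it equals $q^{v-2k+1}$ up to a factor
which is polynomial in $k$ and $\log q$. For $v=2k$ it exceeds
$kq/36$; it is $O(k^2)$ for fixed $q$, and $O(q\log q)$ for fixed
$k\geq 4$.
\par
We also obtain maximal partial spreads of polynomial size in the
finite classical polar spaces. It follows that Grassl's conjecture on
symplectic spaces of dimension $2n$, $n\geq 4$ even, fails for all
but finitely many pairs $(n,q)$.
\end{abstract}

\section{Introduction}\label{se:introduction}

Our aim in this paper is to estimate how few elements a maximal
partial spread can have. Let $V$ be a vector space of dimension
$v\geq 2k$ over $\F_q$, where $k\geq 2$. A set of $k$-dimensional
subspaces of $V$ with pairwise intersection $0$ is a \emph{partial
$k$-spread}, and it is \emph{maximal} if no further subspace can be
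added. We write $\tau_q(v,k)$ for the least size of a maximal partial
$k$-spread, and we put
\begin{equation*}
  d:=v-2k+1.
\end{equation*}
An easy count gives $\tau_q(v,k)>q^d$. For $v\geq 3k-1$ the exact
value is known, and it is of order $q^d$. The problem for the
remaining range $2k\leq v\leq 3k-2$ is recorded as open by
\textsc{O.~Heden}, \textsc{J.~Lehmann}, \textsc{E.~N\u{a}stase}, and
\textsc{P.~Sissokho} \cite[Section~6]{hlns}; see also
\cite{govaerts}. This range includes the classical case $v=2k$, where
partial spreads correspond to translation nets. Here the best general
lower bound has been $2q-1$, whereas the families of examples that we
know from the literature grow exponentially with $k$ (see
\ref{para:lit}).
\par
We show that $q^d$ is close to the truth for all but the last two
values of $v$ in that range. Let $L$ be the natural logarithm of the
number of $k$-dimensional subspaces of $V$, so that
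$L<k(v-k)\ln q+2$. Then, for every $q$,
\begin{equation*}
  q^d<\tau_q(v,k)<L^4q^d+1\quad\mbox{if }2k\leq v\leq 3k-4.
\end{equation*}
When $q$ is large compared with $k$, the factor $L^4$ can be replaced
by $L+3$ (Theorem \ref{thm:upper}). A factor that grows with $k$
cannot be avoided (Theorem \ref{thm:lower}). For $v=2k$ the two
theorems give
\begin{equation*}
  \frac{kq}{36}<\tau_q(2k,k)<
  \left\{
  \begin{array}{ll}
    q\,(k^2\ln q+5) & \mbox{for fixed $k\geq 4$ and large $q$},\\
    q^2(k^2\ln q+2)+1 & \mbox{for fixed $q$ and large $k$}.
  \end{array}
  \right.
\end{equation*}
The upper bounds rest upon a lifting theorem (Theorem
\ref{thm:lift}). We prescribe the intersections of the elements with
a subspace $W$ and their images in $V/W$. This makes them pairwise
disjoint, and it leaves enough freedom to choose them independently
at random. A subspace that has a large intersection with $W$ meets
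one of them inside $W$. Any other subspace of dimension $k$ meets
each of them with probability at least $q^{-d}$.
\par
The same question arises for polar spaces. \textsc{M.~Grassl}
conjectured that a smallest maximal partial spread of a symplectic
space of dimension $2n$, $n$ even, has $q^{n/2}+1$ elements. As
reported by \textsc{W.M.~Kantor} \cite[Section~1]{kantor}, there are
counterexamples for $2n=8$ and even $q$, all of size greater than
$q^{n/2}/2$, but the conjecture still seemed plausible for $2n>8$ and
for odd $q$. We obtain examples of size $O(n^2)$ for fixed $q$, and
of size $O(q\log q)$ for fixed even $n\geq 4$. The construction works
for all types of finite classical polar spaces (Theorem
\ref{thm:polar}). It also yields unextendible sets of fewer than
$3n^2$ Pauli classes on $n\geq 33$ qubits (Example \ref{exa:qubits}).

\section{Preliminaries}\label{se:preliminaries}

\para
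All vector spaces are finite-dimensional over $\F_q$. A
\emph{$k$-space} is a subspace of dimension $k$; the $1$-spaces and
$2$-spaces are called \emph{points} and \emph{lines}. Two subspaces
\emph{meet} if their intersection is non-zero, and otherwise they are
\emph{disjoint}. Thus a partial $k$-spread is maximal if, and only
if, every $k$-space meets one of its elements. The symbols $V$, $v$,
$k$, $d$, and $L$ keep the meaning given above. The usual estimate
for Gaussian coefficients reads
\begin{equation}\label{eq:L}
  k(v-k)\ln q\leq L<k(v-k)\ln q+2.
\end{equation}
Random elements of a finite set are always uniformly distributed.

\para\label{para:standard}
We recall a standard construction; cf.\ \cite{beutel-75}. Let
$1\leq a\leq b$, let $E=\F_{q^b}$, and let $U$ be an $a$-space of
$E$. The $q^b$ subspaces
\begin{equation*}
  \{(x,zx)\mid x\in U\},\quad z\in E,
\end{equation*}
of the external direct sum $U\oplus E$ partition the points outside
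$0\oplus E$. Adding one $a$-space of $0\oplus E$, we obtain a partial
$a$-spread of size $q^b+1$ in dimension $a+b$. For $a=b$ it is a
\emph{spread}, i.e., it covers all points.

\para\label{para:polar}
A \emph{polar space} $\Pi$ consists of the totally isotropic
subspaces of a non-degenerate alternating or hermitian form, or of
the totally singular subspaces of a non-singular quadratic form. We
call these subspaces \emph{singular} in either case. The maximal ones
are the \emph{generators}, and their dimension $n$ is the \emph{rank}
of $\Pi$. A \emph{partial spread} of $\Pi$ is a set of pairwise
disjoint generators. The type of $\Pi$ determines a parameter $\eps$:
\begin{equation*}
\begin{array}{|l|c|c|}
  \hline
  \mbox{Type} & \mbox{Vector dimension} & \eps\\
  \hline
  \mbox{hyperbolic} & 2n & 0\\
  \mbox{hermitian} & 2n & 1/2\\
  \mbox{symplectic} & 2n & 1\\
  \mbox{parabolic} & 2n+1 & 1\\
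  \mbox{hermitian} & 2n+1 & 3/2\\
  \mbox{elliptic} & 2n+2 & 2\\
  \hline
\end{array}
\end{equation*}
In the hermitian cases $q$ is a square. By \cite[Section~9.4]{bcn},
there are $\prod_{i=0}^{n-1}(q^{\eps+i}+1)$ generators, and exactly
\begin{equation}\label{eq:gn}
  g_n:=q^{n(n-1)/2+\eps n}
\end{equation}
of them are disjoint from a given one. The natural logarithm $L_\Pi$
of the number of generators therefore satisfies
\begin{equation}\label{eq:LPi}
  \textstyle\binom n2\ln q+\ln 2\leq L_\Pi<
  \left(\binom n2+\eps n\right)\ln q+2.
\end{equation}
In the symplectic case $L_\Pi<\binom{n+1}2\ln q+1$.
\par
If $J$ is singular then $J^\perp/J$ carries a polar space of the same
type and of rank $n-\dim J$. Its generators correspond to the
generators of $\Pi$ through $J$. For every generator $P$, the
subspace $(P\cap J^\perp)+J$ is again a generator.

\para\label{para:supply}
In a hyperbolic space of odd rank no three generators are pairwise
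disjoint. Every other polar space of rank $r\geq 1$ has a partial
spread with at least $q^{r/2}+1$ elements, as we now verify.
\par
A symplectic space even has one with $q^r+1$ elements: The spread
from \ref{para:standard}, with $a=b=r$, consists of generators for
the form $\mathrm{Tr}(xy'-x'y)$. If $r$ is even and the type is
arbitrary, choose disjoint generators $G,G'$ and a spread of
$(r/2)$-spaces $A$ of $G$. Then the generators $A+(A^\perp\cap G')$
are pairwise disjoint; cf.\ \cite[Section~5]{kantor}. Now let $r$ be
odd. A parabolic space of rank $r$ is a hyperplane section of a
hyperbolic space of rank $r+1$, from which it inherits a partial
spread of size $q^{(r+1)/2}+1$. An elliptic space contains a
parabolic space of the same rank. Finally, a hermitian space of rank
$r$ contains one of dimension $2r$. Up to a scalar, the form of the
latter is the sesquilinear extension of an alternating form over
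$\F_{\sqrt q}$. So a symplectic spread over that field provides
$q^{r/2}+1$ pairwise disjoint generators.

\para\label{para:lit}
The determination of $\tau_q(v,k)$ for $v\geq 3k-1$ was completed in
\cite{hlns}, after work of \textsc{A.~Beutelspacher}
\cite{beutel-75,beutel-80} and \textsc{P.~Govaerts} \cite{govaerts}.
For lines in dimension four, \textsc{D.G.~Glynn} \cite{glynn} proved
$\tau_q(4,2)\geq 2q$, and \textsc{A.~G\'acs} and
\textsc{T.~Sz\H{o}nyi} \cite{gacs-szonyi} proved
$\tau_q(4,2)=O(q\log q)$. The bound $\tau_q(2k,k)\geq 2q-1$ is due to
\textsc{M.~De~Boeck} \cite{deboeck}. Maximal partial spreads with
$v=2k$ and large $k$, of exponential size, can be found in
\cite[Section~4]{kantor}; for small parameters see \cite{kurz}.
\par
For polar spaces of arbitrary rank we refer to \cite{coss-pav} and
\cite{kantor}. The sizes of the families constructed there are
exponential in the rank. Small maximal partial ovoids, which are dual
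to partial spreads in rank two, are studied in \cite{schill-verst}.
The connection between symplectic partial spreads and mutually
unbiased bases is explained in \cite{mbgw} and \cite{thas}. The
probabilistic tools used below (the union bound, the second moment
method, and the Bonferroni inequalities) are standard
\cite{alon-spencer}.

\section{A lifting theorem}\label{se:lifting}

\para
Let $A\leq W\leq C$ be vector spaces. A subspace $B\leq C$ will be
called a \emph{lift} of $(A,W,C)$ if
\begin{equation*}
  B\cap W=A\mbox{ and }B+W=C.
\end{equation*}
Lifts exist, and their dimension is $\dim A+\dim(C/W)$. In
coordinates they are given by block triangular matrices, as in the
coset construction for subspace codes \cite{heinlein-kurz}.
\par
If $\dim(W/A)=\dim(C/W)=1$, then $W$ and the $q$ lifts form a pencil.
A complement of one element of a pencil is a complement of all its
elements but one. \textsc{A.~Blunck} and \textsc{H.~Havlicek}
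\cite[Theorem~3.2]{blu-hav} use this fact to express adjacency in
terms of complementarity. We need the following counting version for
arbitrary triples $(A,W,C)$.

\begin{lem}\label{lem:hit}
Let $A\leq W\leq C$, let $d\geq 1$ be an integer, and let $Y\leq C$
satisfy
\begin{equation*}
  Y\not\leq W\mbox{ and }\dim Y\geq\dim(W/A)-d+1.
\end{equation*}
Then a random lift of $(A,W,C)$ meets $Y$ with probability at least
$q^{-d}$.
\end{lem}

\begin{proof}
If $Y$ meets $A$ then it meets every lift. Otherwise we pass to
$C/A$, which changes neither the hypotheses nor the probability. So
let $A=0$.
\par
Write $C=B_0\oplus W$. The lifts are the subspaces
$B_u=\{x+u(x)\mid x\in B_0\}$, where $u:B_0\to W$ is linear. Let
$Y_0$ be the projection of $Y$ to $B_0$, and choose a linear map
$g:Y_0\to W$ with $x+g(x)\in Y$ for all $x\in Y_0$. A vector $x+u(x)$
lies in $Y$ exactly when $x\in Y_0$ and $u(x)-g(x)\in Y\cap W$. Hence
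$B_u$ meets $Y$ if, and only if, the map
\begin{equation*}
  \bar u:Y_0\to W/(Y\cap W)
\end{equation*}
induced by $u-g$ is not injective. For random $u$ this is a random
linear map. The dimensions $a$ of its domain and $b$ of its codomain
satisfy $a\geq 1$ and
\begin{equation*}
  b=\dim W-(\dim Y-a)\leq a+d-1.
\end{equation*}
Fix the images of all but one of the vectors in a basis of $Y_0$. If
they are dependent then $\bar u$ is not injective. If they are
independent then the last image lies in their span with probability
$q^{a-1-b}\geq q^{-d}$.
\end{proof}

\begin{thm}\label{thm:lift}
Let $W$ be a $w$-space of $V$, let $1\leq m<k$, and suppose that the
following conditions hold:
\begin{enumerate}
  \item
$W$ has a partial $m$-spread $\{A_1,\ldots,A_N\}$ such that every
subspace of $W$ of dimension at least $w-m-d+1$ meets some $A_i$.
  \item
$V/W$ has a partial $(k-m)$-spread $\{C_1/W,\ldots,C_N/W\}$.
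  \item
$N\geq Lq^d$.
\end{enumerate}
Then $V$ has a maximal partial $k$-spread of size $N$.
\end{thm}

\begin{proof}
Choose independent random lifts $B_i$ of $(A_i,W,C_i)$ for
$i=1,\ldots,N$. They are $k$-spaces.
\par
(i) Whatever the choice, the $B_i$ are pairwise disjoint. Indeed, for
$i\neq j$ we have $B_i\cap B_j\leq C_i\cap C_j=W$, whence
$B_i\cap B_j=A_i\cap A_j=0$.
\par
(ii) Let $Y$ be a $k$-space. If $\dim(Y\cap W)\geq w-m-d+1$ then, by
(a), $Y$ meets some $A_i\leq B_i$. Suppose that
$\dim(Y\cap W)<w-m-d+1$. For every $i$,
\begin{equation*}
  \dim(Y\cap C_i)\geq k+(w+k-m)-v=w-m-d+1,
\end{equation*}
so $Y\cap C_i\not\leq W$. By Lemma \ref{lem:hit}, applied to
$Y\cap C_i$, the lift $B_i$ meets $Y$ with probability at least
$q^{-d}$.
\par
(iii) By (ii) and independence, any given $k$-space is disjoint from
all $B_i$ with probability at most
\begin{equation*}
  (1-q^{-d})^N<e^{-Nq^{-d}}\leq e^{-L}.
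\end{equation*}
The number of $k$-spaces is $e^L$. So there is a choice for which
each of them meets some $B_i$.
\end{proof}

\section{Bounds for projective spaces}\label{se:projective}

\para
Condition (a) of Theorem \ref{thm:lift} can be met by a spread of
$W$. Then $N-1$ is a power of $q$, and this may cost a factor $q$. To
avoid the loss when $q$ is large we use maximal partial line spreads
of approximately prescribed size. Results of this kind, in particular
the order $q\log q$ for $d=1$, are due to \textsc{G\'acs} and
\textsc{Sz\H{o}nyi} \cite{gacs-szonyi}; cf.\ also \cite{beutel-80}.
We include a proof of the version that we need.

\begin{lem}\label{lem:lines}
Let $d\geq 1$, and let $\xi$ be a real number with
$5\ln q+1\leq\xi\leq q$. Then a vector space $W$ of dimension $d+3$
has a maximal partial $2$-spread whose size $N$ satisfies
\begin{equation*}
  \xi q^d\leq N<(\xi+3)q^d.
\end{equation*}
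\end{lem}

\begin{proof}
(i) Let $d\geq 2$. Choose $E<H<W$ with $\dim E=d+1$ and
$\dim H=d+2$, and put $h:=\lfloor q^d-\xi q^{d-1}\rfloor$. By
\ref{para:standard}, $H$ contains $q^d$ pairwise disjoint lines that
are disjoint from a fixed $d$-space of $E$. We select $h$ of them.
Each has one point in $E$ and $q$ points outside $E$. So the number
of points of $H$ outside $E$ that remain uncovered is
\begin{equation*}
  N_0:=q^{d+1}-qh,\mbox{ where }\xi q^d\leq N_0<\xi q^d+q.
\end{equation*}
Again by \ref{para:standard}, the points of $W$ outside $E$ are
partitioned by a set $\cM$ of lines. Each of these has exactly one
point in $H$. We add the $N_0$ lines of $\cM$ through the uncovered
points, and then we extend the resulting partial spread arbitrarily
to a maximal one. Every line meets $H$, so every line added in the
last step meets $E$. Thus all elements except the $N_0$ lines from
$\cM$ meet $E$. Since $E$ has fewer than $2q^d$ points, we get
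$N_0\leq N<N_0+2q^d<(\xi+3)q^d$.
\par
(ii) Let $d=1$. We write $W=E\oplus E$ with $E=\F_{q^2}$, and we put
$c:=\lceil\xi\rceil-1$. Then $3\log_2q\leq c\leq q-1$. By a
\emph{circle} we mean a set
\begin{equation*}
  \{z\in E\mid(z-a)^{q+1}=r\},\quad a\in E,\ 0\neq r\in\F_q.
\end{equation*}
There are fewer than $q^3$ circles, and each has $q+1$ elements. On
an additive coset of $\F_q$ in $E$ the equation of a circle becomes
quadratic, so it has at most two solutions there. Hence a circle
intersects more than half of the $q$ cosets. The union of a random
set of $c$ cosets misses it with probability less than
$2^{-c}\leq q^{-3}$. Therefore some union $Z$ of $c$ cosets
intersects all circles.
\par
Let $x_0,\ldots,x_q$ represent the $q+1$ points of $E$. Choose
$z_0,\ldots,z_q\in E$, not necessarily distinct, such that the cosets
$z_i+\F_q$ have union $E\setminus Z$. Define lines
\begin{equation*}
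  D_z:=\{(x,zx)\mid x\in E\},\quad
  T_i:=\langle(x_i,z_ix_i),(0,x_i)\rangle.
\end{equation*}
The $T_i$ are pairwise disjoint and cover the points of $0\oplus E$.
Moreover, $T_i$ meets $D_z$ exactly when $z\in z_i+\F_q$. So the
$T_i$ and the $D_z$ with $z\in Z$ form a partial spread of size
$N=(c+1)q+1$, and this number lies in the required interval.
\par
A line disjoint from all $T_i$ is disjoint from $0\oplus E$. Hence it
is the graph of a map $x\mapsto ax+bx^q$ with $a,b\in E$. If $b=0$
then the line is $D_a$ and $a\in Z$. If $b\neq 0$ then it meets $D_z$
for all $z=a+bx^{q-1}$, $x\neq 0$. These $z$ form a circle, so one of
them is in $Z$. This proves maximality.
\end{proof}

\begin{thm}\label{thm:upper}
Let $2k\leq v\leq 3k-4$. Then the following assertions hold:
\begin{enumerate}
  \item
If $L+3\leq q$ then $\tau_q(v,k)<(L+3)q^d$.
  \item
If $Lq^d\leq q^{\lfloor(v-k)/2\rfloor}$ then
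$\tau_q(v,k)<Lq^{d+1}+1$.
  \item
For every $q$ we have $\tau_q(v,k)<L^4q^d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis means that $k\geq d+3\geq 4$. By (\ref{eq:L}),
$L\geq 16\ln q>11$.
\par
(a) Let $W\leq V$ have dimension $w=d+3$, and put $m=2$. Lemma
\ref{lem:lines}, with $\xi=L$, gives a maximal partial $2$-spread of
$W$ of size $N$, where
\begin{equation*}
  Lq^d\leq N<(L+3)q^d\leq q^{d+1}.
\end{equation*}
As $w-m-d+1=2$, it satisfies condition (a) of Theorem \ref{thm:lift}.
The quotient $V/W$ has dimension $2(k-2)$. So it has a spread of
$(k-2)$-spaces with $q^{k-2}+1>q^{d+1}$ elements, and Theorem
\ref{thm:lift} applies.
\par
(b) Let $m$ be the least integer with $q^m\geq Lq^d$. Then $m>d$ and
$2m\leq v-k=k+d-1$, whence $m<k$. Take a $2m$-space $W$ and a spread
of $W$ with $N=q^m+1$ elements. Condition (a) of Theorem
\ref{thm:lift} holds, since $m-d+1\geq 1$. We have
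\begin{equation*}
  \dim(V/W)=(k-m)+(k-m+d-1)\mbox{ and }k-m+d-1\geq m.
\end{equation*}
So \ref{para:standard} provides a partial $(k-m)$-spread of $V/W$ of
size $N$. Theorem \ref{thm:lift} yields
$\tau_q(v,k)\leq q^m+1<Lq^{d+1}+1$.
\par
(c) If $q\geq L+3$ then we use (a). If $q<L+3$ and (b) applies, then
$\tau_q(v,k)<L(L+3)q^d+1$, which suffices. In the remaining case
\begin{equation*}
  u:=\lfloor(v-k)/2\rfloor-d=\lfloor(k-d-1)/2\rfloor\geq 1
\end{equation*}
satisfies $q^u<L$, and $k-d\leq 2u+2\leq 4u$. Since $v<3k$, every
$k$-space meets a given $2k$-space. A spread of the latter is
therefore maximal in $V$, and it has $q^k+1<L^4q^d+1$ elements.
\end{proof}

\begin{exa}
For $q=2$, $k=100$, and $v=200$ we have $6931<L<6934$. The proof of
(b) gives $m=14$. So there is a maximal partial spread with $16385$
elements, whereas a spread has $2^{100}+1$ elements.
\end{exa}

We turn to lower bounds. For $v=2k$ every $k$-space meets one of the
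$q+1$ elements of a pencil. So a bound that grows with $k$ has to
make use of the disjointness of the elements. It does so in step (ii)
of the next proof.

\begin{thm}\label{thm:lower}
For all $v\geq 2k$ and all $q$,
\begin{equation*}
  \tau_q(v,k)>\max\left\{1,\frac{k}{36d}\right\}q^d.
\end{equation*}
\end{thm}

\begin{proof}
Denote the maximum by $\lambda$. Let $\cS$ be a partial $k$-spread of
size $N$ with $1\leq N\leq\lambda q^d$. We have to find a $k$-space
that is disjoint from all $B\in\cS$.
\par
If $\lambda=1$ then we build it up one dimension at a time. For a
subspace $Y$ with $\dim Y<k$, each $Y+B$ has codimension at least $d$
and contains $0$. So at most $q^d$ such subspaces cannot cover $V$,
and we may adjoin to $Y$ a vector outside all of them.
\par
From now on let $\lambda>1$, so that $k=36\lambda d$. Choose
independent random vectors $y_1,\ldots,y_k\in V$ and put
$Y_i:=\langle y_1,\ldots,y_i\rangle$. Let $G_i$ be the event that
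$\dim(Y_i+B)=i+k$ for all $B\in\cS$. It suffices to show that
$\Pr(G_k)>0$. For $0\leq i<k$ put
\begin{equation*}
  c_i:=v-k-i\geq d\mbox{ and }
  \mu_i:=Nq^{-c_i}\leq\lambda q^{d-c_i}.
\end{equation*}
As $c/d\leq 1+(c-d)\leq q^{c-d}$ for all integers $c\geq d$, we have
\begin{equation}\label{eq:mu}
  \mu_i\leq\lambda,\quad\mu_ic_i\leq\lambda d,\quad
  \sum_i\mu_i<2\lambda.
\end{equation}
If $G_i$ holds then each $Y_i+B$ has codimension $c_i$, and $G_{i+1}$
holds exactly when $y_{i+1}$ lies in none of these subspaces.
\par
(i) Let $i_0$ be the number of indices $i$ with $\mu_i\leq 1/4$.
Since $\mu_{i+1}=q\mu_i$, the union bound gives
\begin{equation}\label{eq:start}
  \Pr(G_{i_0})\geq 1-\sum_{i<i_0}\mu_i\geq\frac12.
\end{equation}
\par
(ii) Let $i_0\leq i<k$, and let $t_i$ be the least even integer with
$t_i\geq 8\mu_i$. Then $t_i-1<8\mu_i+1<12\mu_i$. We write
$X^\circ\leq V^*$ for the annihilator of $X\leq V$. Let $F_i$ be the
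event that, for some $s<t_i$ and distinct $B_1,\ldots,B_s\in\cS$, the
sum of the subspaces $(Y_i+B_j)^\circ$ is not direct. We claim that
\begin{equation}\label{eq:bad}
  \Pr(F_i)\leq 2^{-c_i}e^{-7\lambda}.
\end{equation}
If $F_i$ holds, take $s$ minimal. Then $s\geq 2$, and there are forms
$f_j\in B_j^\circ$ with $f_1+\cdots+f_s=0$ which span a space of
dimension $s-1$ and vanish on $Y_i$. From $B_1\cap B_2=0$ we get
$B_1^\circ+B_2^\circ=V^*$. So, for given $B_1,\ldots,B_s$, exactly
$q^{s(v-k)-v}$ tuples in $B_1^\circ\times\cdots\times B_s^\circ$ have
sum $0$. A tuple of rank $s-1$ vanishes on $Y_i$ with probability
$q^{-i(s-1)}$. The product of these two numbers is $q^{sc_i-c_i-k}$.
Hence
\begin{equation*}
  \Pr(F_i)\leq q^{-c_i-k}\sum_{s<t_i}\frac{N^s}{s!}\,q^{sc_i}
  =q^{-c_i-k}\sum_{s<t_i}\frac{\mu_i^s}{s!}\,q^{2sc_i}
  \leq q^{-c_i-k+24\mu_ic_i}e^{\mu_i}.
\end{equation*}
By (\ref{eq:mu}), this is at most $q^{-c_i-12\lambda d}e^\lambda$.
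Now $2^{12}>e^8$ yields (\ref{eq:bad}).
\par
(iii) Next we show that, for $i_0\leq i<k$,
\begin{equation}\label{eq:step}
  \Pr(G_{i+1})\geq e^{-3\mu_i}\Pr(G_i)-\Pr(F_i).
\end{equation}
Fix $y_1,\ldots,y_i$ such that $G_i$ holds and $F_i$ does not. Write
$\mu=\mu_i$, $t=t_i$, and $p=q^{-c_i}\leq 1/2$. Each of the $N$
events $y_{i+1}\in Y_i+B$ has probability $p$, and any $t-1$ or fewer
of them are independent. We apply the Bonferroni inequalities first
to these events and then to $N$ fully independent ones. This shows
that the probability that none of them occurs is at least
\begin{equation*}
  \sum_{s=0}^{t-1}(-1)^s\binom Nsp^s\geq(1-p)^N-\binom Ntp^t.
\end{equation*}
Here $(1-p)^N\geq 4^{-\mu}$ and
$\binom Ntp^t\leq(e\mu/t)^t\leq(e/8)^t\leq e^{-8\mu}$. As $\mu>1/4$,
\begin{equation*}
  e^{3\mu}(4^{-\mu}-e^{-8\mu})\geq e^{2/5}-e^{-5/4}>1.
\end{equation*}
So that probability is at least $e^{-3\mu}$, and (\ref{eq:step})
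follows.
\par
(iv) The $c_i$ are distinct positive integers. Hence
(\ref{eq:mu})--(\ref{eq:step}) together give
\begin{equation*}
  \Pr(G_k)\geq\frac12\,e^{-6\lambda}-e^{-7\lambda}>0,
\end{equation*}
as required.
\end{proof}

\section{Bounds for polar spaces}\label{se:polar}

\para
Let $\Pi$ be a polar space of rank $n\geq 1$ with parameter $\eps$,
and put
\begin{equation*}
  \kappa:=q^\eps+q.
\end{equation*}
We are going to lift a partial spread of a singular subspace in two
steps. Lemma \ref{lem:hit} takes care of the first step, and the
following lemma of the second.

\begin{lem}\label{lem:polarhit}
Let $P$ and $Q$ be distinct generators of $\Pi$, and let $B$ be
random among the generators disjoint from $P$. Then $B$ meets $Q$
with probability at least $1/\kappa$.
\end{lem}

\begin{proof}
Let $J$ be a singular $j$-space disjoint from $P$. A generator
through $J$ is disjoint from $P$ if, and only if, its image in
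$J^\perp/J$ is disjoint from the image of $(P\cap J^\perp)+J$. Hence
$\Pr(J\leq B)=g_{n-j}/g_n$, with $g_n$ as in (\ref{eq:gn}).
\par
Let $X$ be the number of points of $B\cap Q$, and let $M\geq q^{n-1}$
be the number of points of $Q$ outside $P$. Taking $j=1$ we find
\begin{equation*}
  \mu:=\E X=Mq^{-(n-1+\eps)}\geq q^{-\eps}.
\end{equation*}
A line that meets $P$ is never contained in $B$. So $j=2$ gives
\begin{equation*}
  \E\bigl(X(X-1)\bigr)\leq M^2q^{-(2n-3+2\eps)}=q\mu^2,
\end{equation*}
an estimate which holds trivially for $n=1$. By the Cauchy--Schwarz
inequality,
\begin{equation*}
  \Pr(X>0)\geq\frac{(\E X)^2}{\E(X^2)}\geq\frac{1}{\mu^{-1}+q}
  \geq\frac1\kappa.
\end{equation*}
\end{proof}

\begin{thm}\label{thm:polarlift}
Let $W$ be a singular $2m$-space of $\Pi$, where $m\geq 1$, and
suppose that the following conditions hold:
\begin{enumerate}
  \item
$W$ has a maximal partial $m$-spread $\{A_1,\ldots,A_N\}$.
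  \item
There are generators $C_1,\ldots,C_N$ with $C_i\cap C_j=W$ for
$i\neq j$.
  \item
$N\geq\kappa L_\Pi$.
\end{enumerate}
Then $\Pi$ has a maximal partial spread of size $N$.
\end{thm}

\begin{proof}
Independently for each $i$, choose first a random lift $K_i$ of
$(A_i,W,C_i)$, and then a random generator $B_i$ subject to
$B_i\cap C_i=K_i$. We have $\dim K_i=n-m$. Thus $K_i^\perp/K_i$ has
rank $m$, and $B_i/K_i$ is random among its generators disjoint from
$C_i/K_i$. Also, $B_i\cap W=A_i$.
\par
(i) The $B_i$ are pairwise disjoint. For let $x\in B_i\cap B_j$ with
$i\neq j$. Then $x$ is singular and orthogonal to $A_i+A_j=W$. It is
also orthogonal to $K_i$, and hence to $K_i+W=C_i$. As $C_i$ is a
generator, $x\in C_i$. Likewise $x\in C_j$. So $x\in W$, whence
$x\in A_i\cap A_j=0$.
\par
(ii) Let $Y$ be a generator. If $\dim(Y\cap W)\geq m$ then, by (a),
$Y$ meets some $A_i\leq B_i$. Suppose that $\dim(Y\cap W)<m$. We
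claim that, for every $i$,
\begin{equation}\label{eq:polarclaim}
  \Pr(B_i\mbox{ meets }Y)\geq 1/\kappa.
\end{equation}
If $\dim(Y\cap C_i)\geq m$ then $Y\cap C_i\not\leq W$. By Lemma
\ref{lem:hit}, with $d=1$, already $K_i$ meets $Y$ with probability
at least $1/q$.
\par
If $\dim(Y\cap C_i)<m$ then we fix $K_i$. There is nothing to show
when $K_i$ meets $Y$. Otherwise consider the generator
$Y':=(Y\cap K_i^\perp)+K_i$. From
\begin{equation*}
  \dim(Y\cap Y')\geq\dim(Y\cap K_i^\perp)\geq n-(n-m)=m
\end{equation*}
we infer that $Y'\neq C_i$. By Lemma \ref{lem:polarhit}, applied in
$K_i^\perp/K_i$, the generator $B_i/K_i$ meets $Y'/K_i$ with
probability at least $1/\kappa$. In that event $B_i$ contains a
vector $y+z$ with $0\neq y\in Y$ and $z\in K_i$, and so it contains
$y$. This proves (\ref{eq:polarclaim}).
\par
(iii) By (ii) and independence, each of the $e^{L_\Pi}$ generators is
disjoint from all $B_i$ with probability at most
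$(1-1/\kappa)^N<e^{-L_\Pi}$. So for some choice the $B_i$ form a
maximal partial spread.
\end{proof}

\begin{thm}\label{thm:polar}
Let $\Pi$ be a polar space of rank $n$ which is not hyperbolic of odd
rank. Then the following assertions hold:
\begin{enumerate}
  \item
Suppose that $n=4$, or $n\geq 8$, or $\Pi$ is symplectic and
$n\geq 6$. If $\kappa L_\Pi+3q\leq q^2$ then $\Pi$ has a maximal
partial spread of size less than $\kappa L_\Pi+3q$.
  \item
Let $m$ be the least integer with $q^m\geq\kappa L_\Pi$. Suppose that
$n\geq 4m$, or $\Pi$ is symplectic and $n\geq 3m$. Then $\Pi$ has a
maximal partial spread of size $q^m+1<q\kappa L_\Pi+1$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a) put $m=2$. In both cases let $W$ be a singular
$2m$-space. Condition (b) of Theorem \ref{thm:polarlift} can be met
for every $N\leq q^m+1$: If $n=2m$ then we take $C_i=W$ for all $i$,
and otherwise we apply \ref{para:supply} to $W^\perp/W$, which has
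rank $n-2m$.
\par
In case (a) the number $\xi:=\kappa L_\Pi/q$ is at most $q-3$. By
(\ref{eq:LPi}), $\xi\geq L_\Pi\geq 6\ln q+\ln 2\geq 5\ln q+1$. So
Lemma \ref{lem:lines}, with $d=1$, gives a maximal partial $2$-spread
of $W$ of size $N$, where
$\kappa L_\Pi\leq N<\kappa L_\Pi+3q\leq q^2$. In case (b) we take a
spread of $W$, so that $N=q^m+1$. Now Theorem \ref{thm:polarlift}
applies.
\end{proof}

By (\ref{eq:LPi}), the hypothesis of (b) is satisfied by all but
finitely many of these polar spaces of rank $n\geq 12$, and by all
but finitely many symplectic spaces of rank $n\geq 6$.

\begin{exa}\label{exa:grassl}
Let $\Pi$ be symplectic, so that $\kappa=2q$. If $n=4$ or $n\geq 6$,
and if $q\geq n(n+1)\ln q+5$, then Theorem \ref{thm:polar} (a) gives
a maximal partial spread of size less than
\begin{equation}\label{eq:sympl}
  q\bigl(n(n+1)\ln q+5\bigr)\leq q^2.
\end{equation}
For $n=4$ this covers every prime power $q\geq 97$. For $n\geq 6$,
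Theorem \ref{thm:polar} (b) gives one of size at most
$q^{\lfloor n/3\rfloor}+1$, with finitely many exceptions $(n,q)$.
Consequently, for all but finitely many pairs $(n,q)$ with $n\geq 4$
even, there is a maximal partial spread with fewer than $q^{n/2}/2$
elements. For all these pairs Grassl's conjecture is false.
\par
The exponent of $q$ on the left hand side of (\ref{eq:sympl}) is best
possible. Indeed, let $Y$ be a singular $(n-s)$-space, $s\geq 1$,
disjoint from at most $q$ given generators. The generators which they
induce in $Y^\perp/Y$ cover at most $q(q^s-1)<q^{2s}-1$ non-zero
vectors, so $Y$ can be enlarged. Hence a maximal partial spread has
more than $q$ elements.
\end{exa}

\begin{exa}\label{exa:qubits}
Let $\Pi$ be symplectic and $q=2$. Its generators correspond to the
maximal commuting classes of Pauli operators on $n$ qubits, and the
eigenbases of disjoint classes are mutually unbiased. A maximal
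partial spread yields a set of such bases which is \emph{weakly
unextendible}, i.e., no further Pauli class can be added
\cite{mbgw,thas}. We have
\begin{equation*}
  \kappa L_\Pi<2n(n+1)\ln 2+4\leq 2^{\lfloor n/3\rfloor}
  \quad\mbox{for }n\geq 33.
\end{equation*}
The second inequality is checked directly for $n=33,34,35$, and it
persists when $n$ is increased by $3$. By Theorem \ref{thm:polar}
(b), for each $n\geq 33$ there is a weakly unextendible set of fewer
than $4n(n+1)\ln 2+9<3n^2$ mutually unbiased bases in dimension
$2^n$. For $n=100$ we obtain $16385$ bases, while the conjectured
minimum was $2^{50}+1$.
\end{exa}

Our results do not cover $v=3k-3$ and $v=3k-2$, where the quotient
$V/W$ in the proof of Theorem \ref{thm:upper} is too small. The first
open case is that of $3$-spaces in dimension six: Is
$\tau_q(6,3)=O(q\log q)$?
\par
Also, for fixed $q$ we have placed $\tau_q(2k,k)$ between constant
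multiples of $k$ and of $k^2$, but we have not determined its exact
order. The square comes from the union bound over all $k$-spaces in
Theorem \ref{thm:lift}, and we do not know whether it can be lowered.

\end{document}
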